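\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}

\title{Fujita blow-up without a sign condition\\
for parabolic equations with sign-changing kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study
$$
u_t+Au=b(t,x)|u|^p,\qquad u(0,x)=\eps u_0(x),\qquad x\in\R^n,
$$
where $A$ is a homogeneous elliptic Fourier multiplier of order $\alpha>0$, such as $(-\Delta)^{\alpha/2}$, and $b$ lies between two positive constants. Fujita-type theorems in the range $p\le p_F=1+\alpha/n$ assume $\int u_0\ge0$. We show that this assumption can be removed, for an interval of exponents, exactly when the kernel of $e^{-tA}$ changes sign. In that case, if
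$$
1<p\le p_*:=1+\frac{\alpha}{n+\min\{\alpha,2\}},
$$
then every nonzero $u_0\in L^1\cap L^\infty$ leads to blow-up for all small $\eps$. For negative mass the lifespan is
$$
T_\eps\asymp\eps^{-\left(\frac1{p-1}-\frac n\alpha\right)^{-1}}.
$$
The exponent $p_*$ is optimal for this class of equations. In particular, small negative data blow up for $u_t+(-\Delta)^mu=|u|^p$ whenever $m>1$ and $p\le1+2m/(n+2)$.

If $m$ is not an integer and $\lfloor m\rfloor$ is odd, the smallness can be removed as well: all nonzero localized data, of any sign and size, blow up if and only if $p\le1+2m/(n+2m)$. Finally, for every $A$ and every $p\le p_F$, we find the sharp lifespan for zero-mass data with any number of vanishing moments. The main tool is a Liouville theorem whose test function is built from a violation of the maximum principle.
\end{abstract}

\noindent\textbf{Keywords.}
Higher-order parabolic equation; Fujita exponent; negative mass; maximum principle; lifespan.

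\medskip
\noindent\textbf{MSC 2020.}
35K58, 35K30, 35B44, 35B33, 35R11.
\tableofcontents

\section{Introduction and main results}
\subsection{Historical background}

This paper concerns real-valued solutions of
\begin{equation}
\begin{cases}
u_t+Au=b(t,x)|u|^p,&(t,x)\in(0,T)\times\R^n,\\
u(0,x)=\eps u_0(x),&x\in\R^n,
\end{cases}
\label{eq:problem}
\end{equation}
with $n\ge1$, $p>1$ and $\eps>0$. The operator $A$ is a Fourier multiplier whose symbol $a\in C^\infty(\R^n\setminus\{0\})$ is positive, even and homogeneous of degree $\alpha>0$. The coefficient $b$ is measurable, and
\begin{equation}
\Lambda^{-1}\le b\le\Lambda\qquad\text{for some }\Lambda\ge1.
\label{eq:b}
\end{equation}
The model case is
\begin{equation}
u_t+(-\Delta)^mu=|u|^p,\qquad \alpha=2m.
\label{eq:model}
\end{equation}
We write $M=\int u_0\,dx$ for the initial mass.

For $m=1$ and nonnegative data, Fujita \cite{Fujita}, Hayakawa \cite{Hayakawa} and Sugitani \cite{Sugitani} proved that nontrivial solutions blow up when $p\le1+2/n$. Lee and Ni \cite{LeeNi} found the lifespan. Zhang \cite{Zhang} replaced positivity of the data by $M>0$, and Pinsky \cite{Pinsky} treated $M=0$. Recently Torebek \cite{Torebek} obtained the sharp lifespan for $M=0$ and nonzero first moment, and asked about higher cancellations. For the heat equation nothing of this kind holds when $M<0$, since nonpositive data give global solutions for every $p>1$; see \cite{Pinsky,FinoMajdoub}.

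The higher-order theory has been developed under the same sign condition. For integer $m$ and $p\le1+2m/n$, Egorov, Galaktionov, Kondratiev and Pohozaev \cite{EGKP00} proved blow-up when $M\ge0$. Galaktionov and Pohozaev \cite{GP} proved small-data global existence for larger $p$. Tobakhanov and Torebek \cite{TT} found the sharp lifespan when $M>0$. Test functions for fractional powers were developed in \cite{DaoReissig,DF}. On the other side, Galaktionov \cite{Gal03} studied small global solutions at the critical exponent when the nonlinearity acts as an absorption, which for \eqref{eq:model} corresponds to $M<0$. The numbers $1+2m/(n+l)$, $l=0,1,\dots$, occur as critical exponents for asymptotic patterns in \cite{EGKP04}. For the odd nonlinearity they occur as bifurcation points of self-similar profiles \cite{Gal09,GMP}.

These results might suggest that small negative data are global for every $m$. We show that this is false for every $m>1$, and more generally whenever the linear flow does not preserve order.

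Here is the heuristic reason for $A=\Delta^2$ and $b=1$. Since $\Delta^2|x|^2=0$, the second moment is monotone, just like the mass:
\[
\frac d{dt}\int|x|^2u\,dx=\int|x|^2|u|^p\,dx .
\]
On the scale where the source becomes effective, a small datum of negative mass looks like $-\delta_0$. Its second moment starts at zero, and so it becomes positive and keeps growing. A global solution, however, should decay at least at the self-similar rate. Its second moment at length scale $R$ is then $O(R^{n+2-4/(p-1)})$, which tends to zero if $p<1+4/(n+2)$. For the heat equation the argument is destroyed by the extra term $2n\int u<0$.

The proof below does not use moments of $u$. This allows us to reach the endpoint exponent, nonlocal operators, and data that are merely bounded and integrable.

\subsection{Main results and notation}

Let $K_t(x)=t^{-n/\alpha}K(t^{-1/\alpha}x)$ be the kernel of $e^{-tA}$. Then $K$ is real and even, and $\int K=1$. If $\alpha>2$, then $\int|x|^2K=0$, so $K$ changes sign. Put
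\[
p_F=1+\frac\alpha n,\qquad
p_*=1+\frac\alpha{n+\min\{\alpha,2\}},\qquad
p_J=1+\frac\alpha{n+\alpha},\qquad
\sigma=\frac\alpha{p-1}-n .
\]
The conditions $p<p_F$, $p\le p_*$ and $p\le p_J$ mean $\sigma>0$, $\sigma\ge\min\{\alpha,2\}$ and $\sigma\ge\alpha$, respectively.

We denote by $T(f)$ the lifespan of the bounded mild solution with datum $f$, and set $T_\eps=T(\eps u_0)$. The symbol $\asymp$ means that the ratio of the two sides lies between positive constants for small $\eps$. These constants depend only on $A,p,\Lambda,u_0$. We write $\jb x=(1+|x|^2)^{1/2}$ and $p'=p/(p-1)$.

\begin{theorem}[Blow-up without a sign condition]
\label{thm:small}
Assume that $K$ changes sign, and let $0\ne u_0\in L^1(\R^n)\cap L^\infty(\R^n)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $1<p\le p_*$, then $T_\eps<\infty$ for all small $\eps>0$. If $M\ne0$, whatever its sign,
\[
T_\eps\asymp\eps^{-\alpha/\sigma}.
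\]
\item If $p_*<p<p_F$, there is a coefficient $b=b(t)$, which takes two positive values and depends only on $A$ and $p$, with the following property. Whenever $u_0$ is even, $|x|^2u_0\in L^1$ and $M<0$, both sets
\[
\{\eps>0:T_\eps=\infty\},\qquad\{\eps>0:T_\eps<\infty\}
\]
accumulate at $0$.
\item There is $p_\Lambda<p_F$, depending only on $A$ and $\Lambda$, such that $T_\eps=\infty$ for all small $\eps$ whenever $p\ge p_\Lambda$, $|x|u_0\in L^1$ and $M<0$.
\end{enumerate}
\end{theorem}

Thus statement (i), for the class \eqref{eq:problem}--\eqref{eq:b}, is false for every $p>p_*$.

For some nonlocal operators the smallness can also be dropped. The relevant condition is
\begin{equation}
A\Psi(0)>0\quad\text{for some }0\le\Psi\in C_c^\infty(\R^n\setminus\{0\}).
\label{eq:J}
\end{equation}
Away from the origin, the kernel of $(-\Delta)^m$ is a positive multiple of $|x|^{-n-2m}/\Gamma(-m)$. So \eqref{eq:J} holds for this operator exactly when $m\in(1,2)\cup(3,4)\cup\cdots$. The same sign underlies the counterexamples to elliptic maximum principles in \cite{AJS}.

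\begin{theorem}[Blow-up of all localized solutions]
\label{thm:all}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Assume \eqref{eq:J} and $1<p\le p_J$. Then $T(f)<\infty$ for every nonzero $f\in L^\infty(\R^n)$ with $\jb x^\alpha f\in L^1(\R^n)$.
\item Suppose that $p>p_J$, or that $A$ is a differential operator and $p>1$. Then for every $b$ there are arbitrarily small nonzero $f\in C_c^\infty(\R^n)$ with $T(f)=\infty$.
\end{enumerate}
\end{theorem}

Part (i) is a parabolic counterpart of John's theorem \cite{John} for the wave equation in three dimensions. Part (ii) shows that $p_J$ is sharp for each coefficient, including $b=1$. It also shows that, for differential operators, Theorem \ref{thm:small}(i) cannot be extended to all nonzero data.

The last theorem gives the lifespan in the remaining case $M=0$. It needs no assumption on the sign of $K$.

\begin{theorem}[Sharp lifespan for zero mass]
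\label{thm:zero}
Let $k\ge1$ be an integer and $p_k=(n+\alpha)/(n+k)$. Let $0\ne u_0\in L^\infty(\R^n)$ satisfy $\jb x^ku_0\in L^1$ and $\int x^\beta u_0\,dx=0$ for $|\beta|<k$. If $p\le p_k$, assume also that some moment of order $k$ is nonzero. Then, for $1<p<p_F$,
\begin{equation}
T_\eps\asymp
\begin{cases}
\eps^{-\alpha/(\sigma-k)},&p<p_k,\\[1mm]
\bigl(\eps^p\log\frac1\eps\bigr)^{-\alpha/\sigma},&p=p_k,\\[1mm]
\eps^{-p\alpha/\sigma},&p>p_k.
\end{cases}
\label{eq:zero}
\end{equation}
For $p=p_F$ we have $\log T_\eps\asymp\eps^{-p(p-1)}$.
\end{theorem}

\begin{remark}[Role of the maximum principle]
If $K\ge0$ and $f\le0$, the comparison principle gives $K_t*f\le u(t)\le0$, so $T(f)=\infty$. Hence the conclusion of Theorem \ref{thm:small}\textup{(i)} holds for some $p>1$ if and only if $K$ changes sign.
\end{remark}

\begin{remark}[Blow-up under absorption]
Replacing $u$ by $-v$, we see that small positive data blow up for $v_t+\Delta^2v=-|v|^p$ when $p\le1+4/(n+2)$. This includes $v_t+\Delta^2v=-v^2$ on the line and in the plane, although all positive solutions of $v'=-v^2$ decay.
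\end{remark}

\begin{remark}[Higher cancellations]
For $A=-\Delta$, $b=1$ and $k=1$, Theorem \ref{thm:zero} is the main result of \cite{Torebek}. In general $p_k>1$ if and only if $k<\alpha$. So an initial multipole affects the order of the lifespan only if its order is smaller than that of the operator.
\end{remark}

Table \ref{tab} compares the results for the polyharmonic equation.

\begin{table}[ht]
\centering\small
\caption{Small localized data for \eqref{eq:model} with an integer $m\ge2$.}
\label{tab}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c|l}
\hline
Result&Mass&Range of $p$&Lifespan\\
\hline
Egorov et al.\ \cite{EGKP00}&$M\ge0$&$p\le p_F$&$T_\eps<\infty$\\
Tobakhanov--Torebek \cite{TT}&$M>0$&$p<p_F$&$T_\eps\asymp\eps^{-2m/\sigma}$\\
Tobakhanov--Torebek \cite{TT}&$M>0$&$p=p_F$&$\log T_\eps\asymp\eps^{-(p-1)}$\\
Theorem \ref{thm:zero}&$M=0$&$p<p_F$&\eqref{eq:zero}\\
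Theorem \ref{thm:zero}&$M=0$&$p=p_F$&$\log T_\eps\asymp\eps^{-p(p-1)}$\\
Theorem \ref{thm:small}(i)&$M<0$&$p\le1+\frac{2m}{n+2}$&$T_\eps\asymp\eps^{-2m/\sigma}$\\
Theorem \ref{thm:small}(iii)&$M<0$&$p$ close to $p_F$&$T_\eps=\infty$\\
\hline
\end{tabular}
\end{table}

\section{Subcritical regime: blow-up and upper lifespan estimates}
\subsection{Mild solutions and basic estimates}

We use a standard fact about Fourier transforms. Let $q$ be smooth away from the origin, and integrable on $|\xi|\ge1$ together with all its derivatives. Suppose that $|\partial^\beta(q-q_0)|\le C_\beta|\xi|^{s-|\beta|}$ for $|\xi|\le1$, where $q_0$ is a polynomial and $s>0$. Then the inverse Fourier transform of $q$ is $O(\jb x^{-n-s})$. Indeed, the piece of $q-q_0$ at $|\xi|\sim2^{-j}$ contributes at most $C_N2^{-j(n+s)}\jb{2^{-j}x}^{-N}$. Taking $q=\xi^\beta e^{-a}$ gives
\begin{equation}
|\partial^\beta K(x)|\le C_\beta\jb x^{-n-\alpha-|\beta|}.
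\label{eq:kernel}
\end{equation}

Let $\Theta(x)=\jb x^{-n-\alpha}$, and let $\mathcal T$ be the class of smooth functions which are $O(\Theta)$ together with all their derivatives. Apply the same fact to $q=a\jb\xi^{-2N}$ with $N$ large, and write $A=q(D)(1-\Delta)^N$. Since $\Theta*\Theta\le C\Theta$, we get $A\mathcal T\subset\mathcal T$.

For $0\le\gamma<\alpha$, let $X=X_\gamma$ be the space with norm
\[
\|f\|_X=\|f\|_\infty+\|\jb x^\gamma f\|_1 .
\]
Convolution with $K_t$ is bounded on $X$, locally uniformly in $t\ge0$. The map $f\mapsto|f|^p$ is locally Lipschitz on $X$, and $\||f|^p\|_X\le\|f\|_\infty^{p-1}\|f\|_X$. The usual contraction argument therefore gives, for $f\in X$, a unique maximal solution of
\begin{equation}
u(t)=K_t*f+\int_0^tK_{t-s}*\bigl(b|u|^p\bigr)(s)\,ds .
\label{eq:mild}
\end{equation}
It stays in $X$, and $\|u(t)\|_\infty$ is unbounded if $T(f)<\infty$. For each $\tau$, the set $\{f:T(f)>\tau\}$ is open in $X$, and $f\mapsto u(\tau)$ is locally Lipschitz on it. If $b\le B$ on $[0,\tau]$ and $B\|f\|_X^{p-1}\le c_\tau$, then $T(f)>\tau$ and
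\begin{equation}
\sup_{t\le\tau}\|u(t)-K_t*f\|_X\le C_\tau B\|f\|_X^p .
\label{eq:local}
\end{equation}
The constants $c_\tau,C_\tau$ are uniform for bounded $p$. Integrating \eqref{eq:mild} gives
\begin{equation}
\int u(t)\,dx=\int f\,dx+\int_0^t\!\!\int b|u|^p\,dx\,ds .
\label{eq:mass}
\end{equation}
The scaling
\begin{equation}
u\longmapsto\lambda^{n+\sigma}u(\lambda^\alpha t,\lambda x)
\label{eq:scaling}
\end{equation}
replaces $b$ by $b(\lambda^\alpha t,\lambda x)$, and so preserves \eqref{eq:b}.

Put $Q=[0,\infty)\times\R^n$ and $L^*=-\partial_t+A$. For a function $\varphi$ on $Q$, write $\varphi_R(t,x)=\varphi(t/R^\alpha,x/R)$. Double integrals are over $Q$ unless indicated. If $\Phi\in\mathcal T$, then \eqref{eq:mild} gives $\frac d{dt}\int u\Phi=\int(b|u|^p\Phi-uA\Phi)$ for almost every $t$. Hence, for $\varphi=(1-t)_+^q\Phi(x)$ with $q\ge2$, and for $R^\alpha<T(f)$,
\begin{equation}
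\iint b|u|^p\varphi_R+\int f(x)\Phi(x/R)\,dx=R^{-\alpha}\iint u\,(L^*\varphi)_R .
\label{eq:weak}
\end{equation}
When applying H\"older's inequality we shall use the identity
\begin{equation}
\frac{n+\alpha}{p'}-\alpha=-\frac\sigma{p'} .
\label{eq:exp}
\end{equation}

The first lemma is the nonlinear capacity estimate of \cite{EGKP00}, with an algebraic weight as in \cite{DaoReissig,DF}. Set $\chi=(1-t)_+^{p'+1}\Theta(x)$.

\begin{lemma}[Capacity estimate]
\label{lem:cap}
If $R^\alpha<T(f)$, then
\begin{equation}
\frac12\iint b|u|^p\chi_R+\int f(x)\Theta(x/R)\,dx\le CR^{-\sigma}.
\label{eq:cap}
\end{equation}
If $p<p_F$ and $T(f)=\infty$, then $\iint b|u|^p\le-2\int f$. In particular, for $p<p_F$, nonzero data of nonnegative mass blow up.
\end{lemma}

\begin{proof}
Since $|A\Theta|\le C\Theta$ and $p'\ge(p'+1)/p$,
\begin{equation}
|L^*\chi|\le C(1-t)_+^{p'}\Theta\le C\chi^{1/p}\Theta^{1/p'} .
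\label{eq:Lchi}
\end{equation}
By \eqref{eq:exp}, the right side of \eqref{eq:weak} with $\varphi=\chi$ is at most $CR^{-\sigma/p'}(\iint|u|^p\chi_R)^{1/p}$. Young's inequality gives \eqref{eq:cap}. The other assertions follow by letting $R\to\infty$.
\end{proof}

Let $S_R=(0,R^\alpha)\times\R^n$. Define $\cK(t,x)=K_t(x)$ for $t>0$ and $\cK=0$ for $t\le0$. For $p<p_F$, scaling gives
\begin{equation}
\|\cK\|_{L^p(S_R)}=c_KR^{\sigma/p'},\qquad 0<c_K<\infty .
\label{eq:Kp}
\end{equation}

\begin{lemma}[Continuation and linear approximation]
\label{lem:Lp}
Let $p<p_F$, $f\in L^1\cap L^\infty$ and $v(t)=K_t*f$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\tau<T(f)$ and $\|f\|_1+\|f\|_\infty+\int_0^\tau\!\int b|u|^p\le B$, then $\sup_{t\le\tau}\|u(t)\|_\infty\le C(A,p,\Lambda,B)$.
\item There is $\theta=\theta(A,p,\Lambda)>0$ such that, if $\omega:=R^\sigma\|v\|_{L^p(S_R)}^p\le\theta$, then $T(f)>R^\alpha$ and
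\[
\|u-v\|_{L^p(S_R)}\le C\omega^{1/p'}\|v\|_{L^p(S_R)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $f\ne0$.

(a) By \eqref{eq:mild}, $\|u(t)\|_1\le CB$ for $t\le\tau$. Let $H=\sup_{t\le\tau}\|u(t)\|_\infty$ and $h=(2\Lambda\|K\|_1)^{-1}H^{1-p}$. Duhamel's formula, started at time $(t-h)_+$, gives
\[
\|u(t)\|_\infty\le CB+CBh^{-n/\alpha}+H/2 .
\]
Thus $H\le CB(1+H^{n(p-1)/\alpha})$, and the last exponent is less than one.

(b) Let $V=\|v\|_{L^p(S_R)}$ and $y(t)=\|u\|_{L^p((0,t)\times\R^n)}$ for $t<\min\{T(f),R^\alpha\}$. By \eqref{eq:Kp} and Young's convolution inequality in space-time,
\[
\|u-v\|_{L^p((0,t)\times\R^n)}\le CR^{\sigma/p'}y(t)^p .
\]
Since $R^{\sigma/p'}V^{p-1}=\omega^{1/p'}$, continuity of $y$ gives $y\le2V$ if $\theta$ is small. Part (a) then excludes $T(f)\le R^\alpha$, and the estimate follows.
\end{proof}

\subsection{Test functions that violate the maximum principle}

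Call a Schwartz function $\Phi$ \emph{admissible} if
\[
0\le\Phi\le1=\Phi(0),\qquad A\Phi(0)=-2 .
\]
No such function exists for $A=-\Delta$.

\begin{lemma}
\label{lem:adm}
\textup{(a)} If $K$ changes sign, there is an admissible $\Phi$ with
\begin{equation}
1-\Phi(x)\ge c\min\{1,|x|^2\}.
\label{eq:nondeg}
\end{equation}
\textup{(b)} If \eqref{eq:J} holds, there is an admissible $\Phi$ which equals $1$ near the origin.
\end{lemma}

\begin{proof}
By dilation, it suffices to arrange $A\Phi(0)<0$ in place of $A\Phi(0)=-2$. Fix $\zeta\in C_c^\infty$ with $0\le\zeta\le1$ and $\zeta=1$ near $0$.

(a) Since $K$ is negative on an open set, there is $g\in C_c^\infty$ with $g\le0$ such that $K*g$ is positive somewhere. The function $w=e^{-t}K_t*g$ tends to zero as $|x|\to\infty$, uniformly for $t\in[0,1]$. It therefore attains a positive maximum over $[0,1]\times\R^n$, at a point $(t_0,x_0)$ with $t_0>0$. There $0\le w_t=-w-Aw$. So $\Psi=w(t_0,x_0+\cdot)/w(t_0,x_0)$ satisfies
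\[
\Psi\le1=\Psi(0),\qquad A\Psi(0)<0 .
\]
Since $\zeta(\cdot/R)\Psi\to\Psi$ in every $H^s$, we may assume $\Psi\in C_c^\infty$. Fix $\kappa\in(0,1)$ with $\kappa\|\Psi\|_\infty<1-\kappa$, and put
\[
\Phi=\kappa\Psi+(1-\kappa)e^{-|x|^2/R^2}.
\]
Then \eqref{eq:nondeg} holds. For large $R$ we have $\Phi\ge0$ and $A\Phi(0)=\kappa A\Psi(0)+O(R^{-\alpha})<0$.

(b) With $\Psi$ from \eqref{eq:J}, take $\Phi=\zeta(\cdot/R)-\Psi/\|\Psi\|_\infty$ for large $R$.
\end{proof}

For admissible $\Phi$ we set
\[
\varphi=(1-t)_+^2\Phi(x),\qquad
\psi=L^*\varphi=2(1-t)_+\Phi+(1-t)_+^2A\Phi .
\]
The function $\psi$ is Lipschitz, is supported in $t\le1$, and satisfies $\psi(0,0)=0$. With $\rho(t,x)=\max\{|t|^{1/\alpha},|x|\}$ and $\alpha_1=\min\{1,\alpha\}$, it follows that
\begin{equation}
|\psi|\le C\min\{\rho^{\alpha_1},\rho^{-n-\alpha}\}.
\label{eq:psi}
\end{equation}
Thus $1-\varphi$ is nonnegative, grows linearly in $t$ near the origin, and yet satisfies the adjoint equation at the origin. The next result exploits this combination.

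\subsection{A Liouville theorem}

\begin{proposition}
\label{prop:liouville}
Let $\Phi$ be admissible. Suppose either that $d=\alpha$, or that $d=2<\alpha$ and \eqref{eq:nondeg} holds. Assume $\sigma\ge d$. Let $\mu$ be a finite nonnegative measure on $Q$, and let $U$ be a function with $|U|^p\,dx\,dt\le\Lambda\mu$. If, for some constant $m_0$,
\begin{equation}
\int_Q\varphi_R\,d\mu=m_0+R^{-\alpha}\iint U\psi_R+o(R^{-d})
\qquad\text{as }R\to\infty,
\label{eq:hyp}
\end{equation}
then $U=0$.
\end{proposition}

\begin{proof}
By \eqref{eq:exp}, the term involving $U$ in \eqref{eq:hyp} is at most $CR^{-\sigma/p'}\|U\|_{L^p(Q)}$ in absolute value. Letting $R\to\infty$ gives $m_0=\mu(Q)$. (For the heat equation this is the mass-annihilation identity of \cite{FinoMajdoub}.) Hence
\begin{equation}
N(R):=\int_Q(1-\varphi_R)\,d\mu\le R^{-\alpha}\iint|U||\psi_R|+o(R^{-d}).
\label{eq:N}
\end{equation}

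From now on, $r$ and $R$ range over $1,2,4,\dots$. Define
\[
h(r)=r^d\iint_{\rho\ge r}|U|^p,\qquad
g(r)=r^{d-\alpha}\iint_{r\le\rho<2r}|U| .
\]
The shell $\{r\le\rho<2r\}$ has volume $Cr^{n+\alpha}$. So H\"older's inequality and \eqref{eq:exp} give
\begin{equation}
g(r)\le Cr^{(d-\sigma)/p'}h(r)^{1/p}\le Ch(r)^{1/p}.
\label{eq:gh}
\end{equation}
Multiply \eqref{eq:N} by $R^d$, split the integral into shells, and use \eqref{eq:psi} and $d\le\alpha$. The region $\rho<1$ contributes $O(R^{d-\alpha-\alpha_1})=o(1)$. We obtain
\begin{equation}
R^dN(R)\le o(1)+C\sum_{r\le R}\Bigl(\frac rR\Bigr)^{\alpha_1}g(r)
+C\sum_{r>R}\Bigl(\frac Rr\Bigr)^{n+d}g(r).
\label{eq:key}
\end{equation}

\emph{Step 1: $h$ is bounded.}
For $r>R$ we have $h(r)\le(r/R)^dh(R)$. With $H(R)=\max_{r\le R}h(r)$, the inequalities \eqref{eq:gh} and \eqref{eq:key} therefore give
\[
R^dN(R)\le C+CH(R)^{1/p}.
\]
Choose a power of two $D\ge2$ with $\varphi\le1/2$ on $\{\rho\ge D\}$. Then $h(DR)\le2\Lambda D^dR^dN(R)$. It follows that $H(DR)\le C+CH(DR)^{1/p}$, with $C$ independent of $R$. Since $H(DR)$ is finite and $p>1$, the function $H$ is bounded. Hence $g(r)$ and $R^dN(R)$ are bounded too.

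\emph{Step 2: a weighted integral is finite.}
Let $w=t$ if $d=\alpha$, and $w=|x|^2$ if $d=2<\alpha$. We have $1-\varphi\ge\min\{1,t\}$ and $1-\varphi\ge1-\Phi$. In both cases, therefore, $R^d(1-\varphi_R)\ge c\min\{R^d,w\}$. By monotone convergence,
\begin{equation}
\iint w|U|^p\le C\liminf_{R\to\infty}R^dN(R)<\infty .
\label{eq:fatou}
\end{equation}

\emph{Step 3: the weighted integral vanishes.}
For $\tau>0$, the set $\{w<\tau r^d\}$ occupies a fraction $e(\tau)$ of the shell $\{r\le\rho<2r\}$. This fraction is independent of $r$, and tends to zero with $\tau$. Apply H\"older's inequality separately on this set and on its complement in the shell. As in \eqref{eq:gh},
\[
g(r)\le Ce(\tau)^{1/p'}h(r)^{1/p}
+C\Bigl(\tau^{-1}\iint_{\rho\ge r}w|U|^p\Bigr)^{1/p}.
\]
Letting first $r\to\infty$ and then $\tau\to0$ shows that $g(r)\to0$. By \eqref{eq:key}, $R^dN(R)\to0$. Now \eqref{eq:fatou} gives $U=0$, since $w>0$ almost everywhere.
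\end{proof}

\subsection{Localized data of arbitrary size}

\begin{proof}[Proof of Theorem \ref{thm:all}\textup{(i)}]
Suppose that $T(f)=\infty$. By Lemma \ref{lem:cap}, the measure $\mu=b|u|^p\,dx\,dt$ is finite. Take $\Phi$ from Lemma \ref{lem:adm}(b). Then
\[
\Bigl|\int f(x)\bigl(1-\Phi(x/R)\bigr)\,dx\Bigr|\le\int_{|x|\ge cR}|f|\,dx=o(R^{-\alpha}).
\]
So \eqref{eq:weak} gives \eqref{eq:hyp} with $U=u$, $d=\alpha$ and $m_0=-\int f$. Since $\sigma\ge\alpha$, Proposition \ref{prop:liouville} yields $u=0$, and hence $f=0$.
\end{proof}

\subsection{Small data of arbitrary mass}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:small}\textup{(i)}]
If $M=0$, then $T_\eps<\infty$ by Lemma \ref{lem:cap}. If $M>0$, then \eqref{eq:cap} gives $\eps M/2\le CR^{-\sigma}$ for all large $R$ with $R^\alpha<T_\eps$. Hence $T_\eps\le C\eps^{-\alpha/\sigma}$.

Let $M<0$, and suppose that $\eps_j^{\alpha/\sigma}T_{\eps_j}\to\infty$ for some sequence $\eps_j\to0$. The coefficient may depend on $j$, subject to \eqref{eq:b}. Apply \eqref{eq:scaling} with $\lambda_j=(\eps_j|M|)^{-1/\sigma}$. We obtain solutions $u_j$, with coefficients $b_j$, whose lifespans tend to infinity. Their data are
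\[
f_j(x)=|M|^{-1}\lambda_j^nu_0(\lambda_jx).
\]
These are bounded in $L^1$, and $\int f_j\Psi\to-\Psi(0)$ for every bounded continuous $\Psi$.

\emph{Passage to the limit.}
By \eqref{eq:cap}, for every $R>0$,
\begin{equation}
\limsup_{j\to\infty}\iint b_j|u_j|^p\chi_R\le2+CR^{-\sigma}.
\label{eq:uniform}
\end{equation}
Along a subsequence, $u_j\rightharpoonup U$ in $L^p$ of every compact subset of $Q$, and $b_j|u_j|^p\,dx\,dt\to\mu$ vaguely on $Q$. Letting $R\to\infty$ in \eqref{eq:uniform} gives $\mu(Q)\le2$. Weak lower semicontinuity gives $|U|^p\,dx\,dt\le\Lambda\mu$.

Take $\Phi$ from Lemma \ref{lem:adm}(a) and fix $R$. For $t\le R^\alpha$ we have $\chi_{2R}\ge c\,\Theta(x/R)$. Thus $|\psi_R|\le C\chi_{2R}$ and $\varphi_R\le C_R\jb x^{-1}\chi_{2R}$. Also $\chi_{2R}\in L^1(Q)$. By \eqref{eq:uniform} and H\"older's inequality, the region $|x|>N$ contributes to the double integrals in \eqref{eq:weak} an amount that tends to zero as $N\to\infty$, uniformly for large $j$. We may therefore pass to the limit:
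\[
\int_Q\varphi_R\,d\mu=1+R^{-\alpha}\iint U\psi_R .
\]
Proposition \ref{prop:liouville}, with $d=\min\{\alpha,2\}$, gives $U=0$.

\emph{The limit is not zero.}
Let $v_j(t)=K_t*f_j$. By \eqref{eq:Kp}, $\|v_j\|_{L^p(S_r)}\le Cr^{\sigma/p'}$. Moreover $v_j\to-\cK$ pointwise for $t>0$, and hence weakly in $L^p(S_r)$. For small $r$, Lemma \ref{lem:Lp}(b) applies with $\omega\le Cr^{\sigma p}$ and gives
\[
\|u_j-v_j\|_{L^p(S_r)}\le Cr^{\sigma(p-1)}r^{\sigma/p'} .
\]
Since $U=0$, we have $u_j-v_j\rightharpoonup\cK$. So \eqref{eq:Kp} gives $c_K\le Cr^{\sigma(p-1)}$, which is false for small $r$. This contradiction proves $T_\eps\le C\eps^{-\alpha/\sigma}$.
\end{proof}

\subsection{Data with vanishing moments}
\label{sec:zero}

Let $u_0$ be as in Theorem \ref{thm:zero}, and put $v(t)=K_t*u_0$. Expand $K_t(x-y)$ in $y$ by Taylor's formula, with integral remainder of order $k$. The lower-order terms integrate to zero against $u_0$. Minkowski's inequality for $t\ge1$, and the trivial bound for $t\le1$, give
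\begin{equation}
\|v(t)\|_q\le C(1+t)^{-(k+n(1-1/q))/\alpha},\qquad1\le q\le\infty .
\label{eq:decay}
\end{equation}
Let $p<p_F$ and
\[
\nu=n+\alpha-(n+k)p=\sigma(p-1)-kp .
\]
Define $J(R)$ to be $R^\nu$, $\log R$ or $1$ according as $\nu>0$, $\nu=0$ or $\nu<0$. These are the three cases of \eqref{eq:zero}.

\begin{lemma}
\label{lem:J}
For all large $R$,
\[
cJ(R)\le\iint_{S_R}|v|^p\,\Theta(x/R)\le\|v\|_{L^p(S_R)}^p\le CJ(R).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:decay}, $\|v(t)\|_p^p\le C(1+t)^{-1+\nu/\alpha}$. This gives the upper bound. If $\nu<0$, the lower bound holds because $v\not\equiv0$ on $S_1$.

If $\nu\ge0$, the same Taylor formula and dominated convergence give, as $t\to\infty$,
\[
t^{(n+k)/\alpha}v(t,t^{1/\alpha}y)\longrightarrow
\sum_{|\beta|=k}\frac{(-1)^k}{\beta!}\Bigl(\int x^\beta u_0\,dx\Bigr)\partial^\beta K(y).
\]
The Fourier transform of the limit is $e^{-a}$ times a nonzero polynomial, so the limit is not identically zero. By Fatou's lemma,
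\[
\int|v(t,x)|^p\,\Theta(t^{-1/\alpha}x)\,dx\ge ct^{-1+\nu/\alpha}\qquad\text{for large }t.
\]
Since $\Theta(x/R)\ge\Theta(t^{-1/\alpha}x)$ on $S_R$, integration in $t$ finishes the proof.
\end{proof}

Fix a small $\theta_1\in(0,1)$. For small $\eps$, define the large number $\ell$ by
\begin{equation}
\eps^p\ell^\sigma J(\ell)=\theta_1 .
\label{eq:ell}
\end{equation}
Since $\sigma+\nu=p(\sigma-k)$, the number $\ell^\alpha$ is comparable to the right side of \eqref{eq:zero}. If $\theta_1$ is small enough, Lemmas \ref{lem:Lp}(b) and \ref{lem:J} give
\begin{equation}
T_\eps>\ell^\alpha,\qquad
\|u-\eps v\|_{L^p(S_\ell)}\le C\theta_1^{1/p'}\eps J(\ell)^{1/p}.
\label{eq:zerolower}
\end{equation}
For $\theta_1$ small, the triangle inequality then gives
\[
\iint_{S_\ell}|u|^p\,\Theta(x/\ell)\ge c\eps^pJ(\ell)=c\theta_1\ell^{-\sigma}.
\]

Suppose that $(N\ell)^\alpha<T_\eps$ with $N\ge2$. On $S_\ell$ we have $\chi_{N\ell}\ge c\,\Theta(x/\ell)$. The vanishing moments give $|\int u_0\Theta(x/R)\,dx|\le CR^{-k}$. So \eqref{eq:cap} with $R=N\ell$ yields
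\[
c\theta_1\ell^{-\sigma}\le C(N\ell)^{-\sigma}+C\eps(N\ell)^{-k}.
\]
In all three cases $J(\ell)\ge\ell^\nu$, so \eqref{eq:ell} implies $\eps\ell^{\sigma-k}\le1$. Hence $c\theta_1\le C(N^{-\sigma}+N^{-k})$, and $N$ is bounded. Thus $T_\eps\le C\ell^\alpha$, which is the upper bound in \eqref{eq:zero}.

\section{Lower lifespan estimates and sharpness of the exponents}
\subsection{The subcritical lower bounds}

The lower bound in \eqref{eq:zero} is contained in \eqref{eq:zerolower}. For any $u_0\in L^1\cap L^\infty$, \eqref{eq:Kp} gives
\[
R^\sigma\|\eps K_t*u_0\|_{L^p(S_R)}^p\le C(\eps R^\sigma)^p .
\]
Lemma \ref{lem:Lp}(b) then gives $T_\eps\ge c\eps^{-\alpha/\sigma}$. This completes the proof of Theorem \ref{thm:small}(i).

\subsection{The rescaled linear flow}

To construct global solutions we alternate evolution and rescaling, as in the renormalization method of Bricmont, Kupiainen and Lin \cite{BKL}. For $\lambda\ge1$, put
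\[
P_\lambda g(x)=\lambda^n(K_{\lambda^\alpha}*g)(\lambda x)=\int K(x-y/\lambda)g(y)\,dy .
\]

\begin{lemma}
\label{lem:P}
Let $0<\gamma<\min\{\alpha,2\}$ and $g\in X=X_\gamma$. If $\gamma\le1$, or if $g$ is even, then
\[
\Bigl\|P_\lambda g-\Bigl(\int g\Bigr)K\Bigr\|_X\le C\lambda^{-\gamma}\|g\|_X .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:kernel}, $\|K(\cdot-e)-K\|_X$ is $O(|e|)$ for $|e|\le1$ and $O(|e|^\gamma)$ for $|e|\ge1$. If $\gamma\le1$, it is therefore $O(|e|^\gamma)$ for all $e$. Take $e=y/\lambda$ and integrate against $|g(y)|$. If $g$ is even, replace $K(\cdot-e)$ by $\frac12(K(\cdot-e)+K(\cdot+e))$. This improves $O(|e|)$ to $O(|e|^2)$.
\end{proof}

In the next two subsections we write $z(f)=-\int f\,dx$.

\subsection{Global solutions near the Fujita exponent}

\begin{proof}[Proof of Theorem \ref{thm:small}\textup{(iii)}]
Take $\gamma=\min\{1,\alpha/2\}$ and $k_0=\|K\|_X$. For a small $z_0>0$, let
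\[
\cC=\{f\in X:\ 0<z(f)\le z_0,\ \|f\|_X\le4k_0z(f)\}.
\]
By Lemma \ref{lem:P} we can fix $\lambda>1$, depending only on $A$, so that $\|P_\lambda f\|_X\le\frac32k_0z(f)$ on $\cC$.

Let $f\in\cC$ and $z=z(f)$. Let $u$ be the solution with datum $f$, for any coefficient satisfying \eqref{eq:b}. Put $f'=\lambda^{n+\sigma}u(\lambda^\alpha,\lambda\,\cdot)$. If $z_0$ is small, \eqref{eq:local} shows that $f'$ exists and that $\|\lambda^{-\sigma}f'-P_\lambda f\|_X\le Cz^p$. Hence
\begin{equation}
\|f'\|_X\le2k_0\lambda^\sigma z,\qquad z(f')\ge\tfrac12\lambda^\sigma z .
\label{eq:cone}
\end{equation}
For $t\le\lambda^\alpha$ we also have $|\int u(t)|\ge z/2$ and $\|u(t)\|_X\le Cz$. So $\int_{|x|\le r}|u(t)|\ge z/4$ for a fixed radius $r$. H\"older's inequality and \eqref{eq:mass} now give
\begin{equation}
z(f')\le\lambda^\sigma z\,(1-c_1z^{p-1}).
\label{eq:loss}
\end{equation}

The constants $z_0,c_1>0$ can be chosen uniformly for $(1+p_F)/2\le p\le p_F$. Since $\sigma\to0$ as $p\to p_F$, there is $p_\Lambda<p_F$ such that
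\[
\lambda^\sigma\le2,\qquad\lambda^\sigma\bigl(1-c_1(z_0/2)^{p-1}\bigr)\le1
\qquad\text{for }p_\Lambda\le p\le p_F .
\]
For $p>p_F$ we let $z_0,c_1$ depend on $p$; both inequalities hold because $\sigma<0$. Treating $z\le z_0/2$ and $z\ge z_0/2$ separately in \eqref{eq:loss}, we get $z(f')\le z_0$. Together with \eqref{eq:cone}, this shows that $f'\in\cC$. By \eqref{eq:scaling} the step can be repeated indefinitely, so all data in $\cC$ are global.

Finally, choose $\lambda_0$ with $\|P_{\lambda_0}u_0\|_X\le\frac32k_0|M|$. For small $\eps$, \eqref{eq:local} shows that the solution of \eqref{eq:problem} satisfies $\lambda_0^{n+\sigma}u(\lambda_0^\alpha,\lambda_0\,\cdot)\in\cC$. Hence $T_\eps=\infty$.
\end{proof}

\subsection{The intermediate range}

\begin{proof}[Proof of Theorem \ref{thm:small}\textup{(ii)}]
Since $p_*<p<p_F$, we can fix $\gamma$ with $0<\sigma<\gamma<\min\{\alpha,2\}$. We work with even functions in $X=X_\gamma$, and write
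\[
f=-z(f)K+h(f),\qquad\int h(f)\,dx=0 .
\]
Let $G$ be the time-one map of the equation with $b=1$.

\emph{Step 1: the mass can change sign.}
Pick $x_0$ with $K(x_0)<0$. For a small fixed $R<1$ we have $\int K(x)\Theta((x-x_0)/R)\,dx<0$. So \eqref{eq:cap}, translated to $x_0$, shows that $T(-zK)\le1$ for large $z$. Let $z_*>0$ be the least $z\ge0$ with this property.

Suppose that $\int G(-zK)\le0$ for all $0\le z<z_*$. By \eqref{eq:mass} and Lemma \ref{lem:Lp}(a), these solutions are uniformly bounded on $[0,1]$. By continuous dependence, the solution with datum $-z_*K$ is then bounded up to its blow-up time, which is absurd. Hence there is $z_1\in(0,z_*)$ with $\int G(-z_1K)>0$.

The segment $\{-zK:0\le z\le z_1\}$ is compact. Using this and \eqref{eq:local}, we find $\delta\in(0,1)$ and $z_0\in(0,z_1)$ such that $G$ is defined on
\[
\cC=\{f\text{ even}:\ 0\le z(f)\le z_1,\ \|h(f)\|_X\le\delta z(f)\}
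\]
and satisfies there, with $z=z(f)$,
\begin{equation}
\|Gf\|_X\le Cz,\qquad
\int Gf\le-\frac z2\ \text{ if }z\le z_0,\qquad
\int Gf\ge c>0\ \text{ if }z=z_1 .
\label{eq:G}
\end{equation}

\emph{Step 2: choice of the coefficient.}
Solve the equation with datum $f$, taking $b=1$ on $[0,1)$ and $b=\eta$ on $[1,1+\lambda^\alpha]$. Put $\cR f=\lambda^{n+\sigma}u(1+\lambda^\alpha,\lambda\,\cdot)$. If $\eta>0$ is small in terms of $\lambda$, then $\cR$ is defined and continuous on $\cC$. By \eqref{eq:local} and Lemma \ref{lem:P},
\[
\Bigl\|\cR f-\lambda^\sigma\Bigl(\int Gf\Bigr)K\Bigr\|_X\le(C\lambda^{\sigma-\gamma}+C_\lambda\eta)\,z .
\]
Choose first $\lambda$ large and then $\eta$ small. With $z'=z(\cR f)$, it follows from \eqref{eq:G} that, on $\cC$,
\begin{equation}
z'\ge\frac{2z_1}{z_0}\,z\ \text{ if }z\le z_0,\qquad z'<0\ \text{ if }z=z_1,
\label{eq:stretch}
\end{equation}
and $\|h(\cR f)\|_X\le\delta z_0z/z_1\le\delta\min\{z,z_0\}$. In particular,
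\begin{equation}
\cR f\in\cC\qquad\text{whenever }f\in\cC\text{ and }\min\{z,z_0\}\le z'\le z_1 .
\label{eq:return}
\end{equation}
The linear map $\mathcal Lg=P_\lambda(K*g)$ preserves $z$. By Lemma \ref{lem:P}, we may also require of $\lambda$ that
\begin{equation}
\|h(\mathcal Lg)\|_X\le\tfrac\delta8\bigl(|z(g)|+\|h(g)\|_X\bigr)
\qquad\text{for all even }g\in X.
\label{eq:L}
\end{equation}

Let $t_0=0$ and $t_{j+1}=t_j+\lambda^{\alpha j}(1+\lambda^\alpha)$. Define $b(t)=1$ on the intervals $[t_j,t_j+\lambda^{\alpha j})$, and $b(t)=\eta$ elsewhere. By \eqref{eq:scaling}, the solution of \eqref{eq:problem} satisfies
\[
f_j(\eps):=\lambda^{(n+\sigma)j}u(t_j,\lambda^j\,\cdot)=\cR^j(\eps u_0)
\]
as long as it exists. Put $Z_j(\eps)=z(f_j(\eps))$. This function is continuous where it is defined, and $Z_j(0)=0$.

\emph{Step 3: entering $\cC$.}
For fixed $j$, \eqref{eq:local} gives $f_j(\eps)=\eps\lambda^{\sigma j}\mathcal L^ju_0+O(\eps^p)$ in $X$. By \eqref{eq:L}, $\|h(\mathcal L^ju_0)\|_X\le\delta|M|/2$ for some $j=j_0$. Hence, for every sufficiently small $\eps_1>0$,
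\[
f_{j_0}(\eps)\in\cC,\qquad0<Z_{j_0}(\eps)<z_0\qquad(0<\eps\le\eps_1).
\]
Suppose that $f_j\in\cC$ and $Z_j<z_0$ on $[0,\eps_1]$. Then $Z_{j+1}\ge2Z_j$ there by \eqref{eq:stretch}, and $f_{j+1}\in\cC$ wherever $Z_{j+1}\le z_1$ by \eqref{eq:return}. So there is a first $j>j_0$ for which $Z_j$ takes the value $z_0$ on $[0,\eps_1]$. Let $\eps_2$ be the first point where it does. Then $f_j\in\cC$ on $[0,\eps_2]$, and $Z_{j+1}(\eps_2)\ge2z_1$.

\emph{Step 4: shooting.}
Call a compact interval $I\subset[0,\eps_1]$ \emph{$i$-full} if $f_i(I)\subset\cC$ and $Z_i(I)=[z_0,z_1]$. A continuous function on a compact interval, whose range contains $[z_0,z_1]$, maps some compact subinterval exactly onto $[z_0,z_1]$. By Step 3 and \eqref{eq:return}, there is therefore a $(j+1)$-full interval.

On an $i$-full interval, \eqref{eq:stretch} shows that $Z_{i+1}$ takes both negative values and values larger than $z_1$. Hence each $i$-full interval contains an $(i+1)$-full one. A point $\eps$ common to a nested sequence of such intervals lies in $(0,\eps_1]$, and $T_\eps=\infty$.

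On the other hand, at a point where $Z_{i+1}(\eps)<0$, the function $u(t_{i+1})$ has positive mass. Then $T_\eps<\infty$ by Lemma \ref{lem:cap}. Since $\eps_1$ can be arbitrarily small, the proof is complete.
\end{proof}

\subsection{Global solutions with compactly supported data}

We now choose the datum so that it cancels the moments produced by the source. This is a Lyapunov--Perron argument. For polyharmonic equations, compare the stable-subspace patterns discussed in \cite{EGKP04,GMP}.

\begin{proof}[Proof of Theorem \ref{thm:all}\textup{(ii)}]
Fix a non-integer $\gamma>\max\{\sigma,0\}$. If $A$ is not a differential operator, then $\sigma<\alpha$, and we take $\gamma<\alpha$. Let $k=\lfloor\gamma\rfloor$, and write $Z=(t,x)$, $W=(s,y)$.

We claim that, for some $\gamma'>\gamma$ and all $\rho(W)\le\rho(Z)/2$,
\begin{equation}
\Bigl|\cK(Z-W)-\sum_{|\beta|\le k}q_\beta(W)\,\partial_x^\beta\cK(Z)\Bigr|
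\le C\rho(W)^{\gamma'}\rho(Z)^{-n-\gamma'} .
\label{eq:taylor}
\end{equation}
Here the $q_\beta$ are polynomials with $|q_\beta|\le C\rho^{|\beta|}$ and $q_\beta(0,y)=(-y)^\beta/\beta!$.

Indeed, by \eqref{eq:kernel} and $AK\in\mathcal T$, the function $\cK$ is continuous away from the origin, with $|\partial_x^\beta\cK|\le C\rho^{-n-|\beta|}$ and $|\partial_t\cK|\le C\rho^{-n-\alpha}$. If $\gamma<\alpha$, use the Lipschitz bound in $t$ and Taylor's formula in $x$. This gives \eqref{eq:taylor} with $\gamma'=\min\{k+1,\alpha\}$. If $A$ is a differential operator, then $\cK$ is smooth away from the origin, and by homogeneity we may assume $\rho(Z)=1$. Expand in $(s,y)$ and keep the terms $s^jy^\beta$ with $\alpha j+|\beta|\le k$. Replacing $\partial_t^j\cK$ by $(-A)^j\cK$ gives \eqref{eq:taylor} with $\gamma'=k+1$.

Choose smooth functions $e_\beta$ and $f_0\ne0$, supported in the unit ball, such that
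\[
\int q_{\beta'}(0,y)e_\beta(y)\,dy=\delta_{\beta\beta'},\qquad
\int y^\beta f_0(y)\,dy=0\qquad(|\beta|,|\beta'|\le k).
\]
Given $g$ on $Q$ with $|g|\le B(1+\rho)^{-n-\alpha-\gamma}$, put
\begin{equation}
f=\eps f_0-\sum_{|\beta|\le k}\Bigl(\iint q_\beta g\Bigr)e_\beta,
\qquad
\pi=g\,dy\,ds+f(y)\,dy\,\delta_{s=0}.
\label{eq:f}
\end{equation}
The integrals converge because $k<\gamma$. The measure $\pi$ annihilates every $q_\beta$. So for $Z\in Q$ with $t>0$ and $r=\rho(Z)>2$, \eqref{eq:taylor} gives
\[
|\cK*\pi(Z)|\le Cr^{-n-\gamma'}\int_{\rho\le r/2}\rho^{\gamma'}d|\pi|
+C\sum_{j\le k}r^{-n-j}\iint_{\rho>r/2}\rho^j|g|
+r^\alpha\|K\|_1\sup_{\rho>r/2}|g| .
\]
Each term is at most $C(\eps+B)r^{-n-\gamma}$. For $r\le2$ we have directly $|\cK*\pi|\le C(\eps+B)$. In the norm $\|u\|_Y=\|(1+\rho)^{n+\gamma}u\|_{L^\infty(Q)}$, therefore,
\[
\|\cK*\pi\|_Y\le C(\eps+B).
\]

Since $\gamma>\sigma$, we have $(n+\gamma)p\ge n+\alpha+\gamma$. So we may take $g=b|u|^p$, with $B=\Lambda\|u\|_Y^p$. The measure $\pi$ is linear in $(\eps,g)$. For small $\eps$, the map $u\mapsto\cK*\pi$ is thus a contraction on the ball $\|u\|_Y\le2C\eps$. Its fixed point is a global bounded mild solution, whose datum $f\in C_c^\infty$ has size $O(\eps)$. If $f$ were zero, taking moments in \eqref{eq:f} would show that the coefficients of the $e_\beta$ vanish, and then $f_0=0$. Hence $f\ne0$.
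\end{proof}

\section{Critical regime: the zero-mass lifespan}

Here we prove the last assertion of Theorem \ref{thm:zero}. Let $p=p_F$, so that $\sigma=0$ and $n(p-1)=\alpha$. We use only that $u_0\ne0$, $\int u_0=0$ and $|x|u_0\in L^1$.

\subsection{The lower bound}

We adapt the bootstrap of \cite{Torebek}. Let
\[
F(t)=\|u(t)\|_1+(1+t)^{n/\alpha}\|u(t)\|_\infty,\qquad
E(t)=\eps(1+t)^{-1/\alpha}+N\eps^p,
\]
and $B(t)=\int_0^t\|u(s)\|_p^p\,ds$. Suppose that $F\le2C_0E$ on $[0,t]$, with $C_0$ and $N$ to be chosen.

In \eqref{eq:mild}, estimate the linear term by \eqref{eq:decay} with $k=1$. The $L^1$ norm of the Duhamel term is at most $CB(t)$. For its $L^\infty$ norm when $t\ge1$, use the $L^1$--$L^\infty$ bound on $[0,t/2]$ and the $L^\infty$ bound on $[t/2,t]$. When $t\le1$, use the $L^\infty$ bound throughout. Wherever the $L^\infty$ bound is used, $E(s)\le CE(t)$. We obtain
\begin{equation}
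F(t)\le C_0\bigl(\eps(1+t)^{-1/\alpha}+B(t)\bigr)+CE(t)^p .
\label{eq:F}
\end{equation}
The first constant here does not depend on the bootstrap hypothesis, and we take it as the definition of $C_0$.

Next, $\|u(s)\|_p^p\le(1+s)^{-1}F(s)^p$. Hence
\[
B(t)\le C_1\eps^p+C_1N^p\eps^{p^2}\log(1+t),
\]
with $C_1$ independent of $N$. Take $N=2C_1$. If $N^p\eps^{p(p-1)}\log(1+t)\le1$, then $B(t)\le N\eps^p$. So \eqref{eq:F} gives $F(t)\le\frac32C_0E(t)$ for small $\eps$.

The hypothesis holds for small $t$ by \eqref{eq:local}, and $F$ is continuous for $t>0$. It therefore persists on the whole of this time interval, and $\log T_\eps\ge c\eps^{-p(p-1)}$.

\subsection{The upper bound}

Following Ikeda and Sobajima \cite{IS}, we derive a differential inequality in the scale $R$. Since $A$ may be nonlocal, $L^*\chi$ need not vanish near the origin. We therefore use a weight that is strictly increasing in $R$ there. Let $s=(p-1)/2$ and
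\[
\Omega=(1-t^s/2)\chi,\qquad Y(R)=\iint|u|^p\Omega_R\qquad(R^\alpha<T_\eps).
\]
Then $\chi/2\le\Omega\le\chi$. Since $\chi_R$ is nondecreasing in $R$,
\[
RY'(R)\ge\frac{\alpha s}2\iint|u|^p(t^s\chi)_R .
\]
By \eqref{eq:Lchi}, $|L^*\chi|\le C(t^s\chi)^{1/p}(t^{-1/2}\Theta)^{1/p'}$, and $t^{-1/2}\Theta$ is integrable on $S_1$. Also $|\int u_0\Theta(x/R)\,dx|\le C/R$. So \eqref{eq:weak}, \eqref{eq:exp} and H\"older's inequality give
\[
\Lambda^{-1}Y(R)-C\eps R^{-1}\le C\bigl(RY'(R)\bigr)^{1/p}.
\]

By \eqref{eq:local}, $Y(R)\ge Y(1)\ge c\eps^p$ for $R\ge1$ and small $\eps$. Let $R_0=C_2\eps^{1-p}$ with $C_2$ large. For $R\ge R_0$ the term $C\eps R^{-1}$ can be absorbed, and $Y^p\le CRY'$. Integrating,
\[
\log\frac R{R_0}\le CY(R_0)^{1-p}\le C\eps^{-p(p-1)}
\qquad\text{whenever }R_0^\alpha\le R^\alpha<T_\eps .
\]
Hence $\log T_\eps\le C\eps^{-p(p-1)}$, and Theorem \ref{thm:zero} is proved.

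\section{Conclusion and further remarks}

For the equations \eqref{eq:problem}--\eqref{eq:b} with a sign-changing kernel, small localized data of negative mass fall into three regimes. If $p\le p_*$, they blow up for every coefficient, on the same time scale as data of positive mass. If $p_*<p<p_F$, both blow-up and global existence occur. If $p\ge p_F$, they are global for every coefficient. Under \eqref{eq:J}, the exponent $p_J$ is the exact threshold for the existence of any nontrivial global solution with localized data.

Two questions are not settled here. The first concerns the constant coefficient $b=1$. The optimality of $p_*$ was proved within the class \eqref{eq:b}. For \eqref{eq:model} with $m>1$, we have shown that small data of negative mass blow up for $p\le p_*$ and are global for $p$ near $p_F$. We do not know where the transition between these behaviors takes place, or whether it occurs at a single exponent.

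The second concerns $m\in(2,3)\cup(4,5)\cup\cdots$ and $p\le p_J$. There the operator is nonlocal and \eqref{eq:J} fails. Theorem \ref{thm:small} applies, but Theorem \ref{thm:all} does not decide whether some nonzero localized datum is global.

\end{document}
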